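# Optimal Gaussian semiparametric estimates on the sphere under arbitrary sampling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Gaussian likelihood estimator of the spectral index of an isotropic field on the sphere, when the angular power spectrum is a power law only up to a relative error $O(1/l)$. The data are either the first $n$ harmonic coefficients or the values of the field at $n$ arbitrary distinct points. We prove that the error is sub-Gaussian at scale $n^{-1/2}$, with constants independent of the design. A central limit theorem with efficient variance holds whenever the smallest distance between sites is $\exp(-o(\sqrt n))$. For full-sky data, this removes the logarithm from a theorem of Durastanti, Lan and Marinucci, corrects its bias term, and gives the minimax rate.

## 1. Introduction

This paper concerns the estimation of the spectral index $\alpha_0$ from one realization of an isotropic Gaussian field on $\mathbb S^2$, with angular power spectrum $C_l=G_0l^{-\alpha_0}(1+g_l)$. The sequence $g_l$ is unknown, and the asymptotics are of fixed-domain type.

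Durastanti, Lan and Marinucci [7] introduced a spherical analogue of Robinson's Gaussian semiparametric estimator [14]. It uses all harmonic coefficients up to multipole $L$, and so requires the whole sphere to be observed. Their main theorem gives a root mean square error $O(\log L/L)$ when $g_l=O(1/l)$, and a centred central limit theorem when $g_l=o(1/l)$. For $g_l\sim\kappa/l$ they obtain centred limits from a narrow-band estimator, losing a factor of at least $(\log L)^{3/2}$. A needlet version, motivated by masked data, is studied in [6].

We remove both the logarithm and the full-sky assumption. If $g_l=O(1/l)$, the Gaussian likelihood estimator satisfies
$$\mathbb P\big(\sqrt n\,|\widehat\alpha_n-\alpha_0|\ge u\big)\le Ce^{-cu^2},\qquad u>0,$$
for harmonic data, where $n\sim L^2$, and for **every** set of $n$ distinct sites. The sites may avoid any mask, lie on curves, or cluster at arbitrarily many scales. Under a very weak separation condition the estimator is also asymptotically Gaussian and efficient. For harmonic data and $g_l\sim\kappa/l$, the limit of $L(\widehat\alpha_n-\alpha_0)$ is $\mathcal N(4\kappa,8)$, and the bias can be removed at no asymptotic cost.

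Earlier likelihood results for point data restrict the design. Stein [17, Section 6.7] conjectured the limit law for periodic Matérn fields on grids. Chen, Owhadi and Stuart [5] proved consistency on toroidal grids, and Petit [13] proved asymptotic normality for equispaced points on the circle. Recently, Simas and Wallin [16] established local asymptotic normality and the joint limit law of the maximum likelihood estimators on regular grids in $\mathbb R^d$. They allow misspecification when the true and fitted measures are equivalent.

For scattered sites on closed manifolds, Korte-Stapff, Karvonen and Moulines [10] proved consistency under quasi-uniformity, including for some non-Gaussian fields. They suggested that any sequence of sites should suffice. Other estimators use quadratic variations [11] or tapered Fourier coefficients [4]; the latter paper also reports work of Qaqish et al. on the different problem of scattered data with measurement error.

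The rate $n^{-1/2}$ is thus known for regular sampling. To our knowledge, the results for unrestricted designs are new, even in a correctly specified model. They also cover $g_l\sim\kappa/l$, where the true and fitted laws of the field are mutually singular. We use approximation theory, as in [10]; the maximin ordering of the sites, as in [15]; and the likelihood ratio method of Ibragimov and Has'minskii [9].

Sections 2 and 3 introduce the model and the estimator, and Section 4 contains the main results. Section 5 treats full-sky data, Section 6 other spaces, and Section 7 open questions. The auxiliary lemmas and the proof of Theorem 1 are in the Appendix.

## 2. Spherical random fields and spectral conditions

Let $\{Y_{lm}\}$ be a real orthonormal basis of spherical harmonics. A centred isotropic Gaussian field has the expansion
$$T=\sum_{l\ge0}\sum_{m=-l}^l a_{lm}Y_{lm},$$
with independent $a_{lm}\sim\mathcal N(0,C_l)$. Write $\widehat C_l=(2l+1)^{-1}\sum_m a_{lm}^2$ and $\lambda_l=\max(l,1)$, and fix $A=[a_1,a_2]\subset(2,\infty)$. The following are Conditions 1–4 of [7].

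**Condition 1.** $C_l=G_0\lambda_l^{-\alpha_0}(1+g_l)$, where $G_0>0$, $\alpha_0\in A$ and $c_1\le1+g_l\le c_2$, for constants $0<c_1\le1\le c_2$.

**Condition 2.** Condition 1 holds and $|g_l|\le K/\lambda_l$.

**Condition 3.** Condition 2 holds and $lg_l\to\kappa$.

**Condition 4.** Condition 3 holds with $\kappa=0$.

Positive constants $c,C$ depend only on $A,c_1,c_2$, and on $K$ when Condition 2 is assumed.

Let $\Lambda$ be the operator multiplying harmonics of degree $l$ by $\lambda_l$. We use the Sobolev norms $\|f\|_{H^s}=\|\Lambda^sf\|_{L^2}$. For distributions $v$ we put $\|v\|_\alpha=\|v\|_{H^{-\alpha/2}}$, with inner product $\langle\cdot,\cdot\rangle_\alpha$.

## 3. The Gaussian contrast

We observe $y=(T(v_1),\dots,T(v_n))'$, $n\ge2$, where $v_1,\dots,v_n$ is a basis of one of the following spaces.

- **(H)** $V=\operatorname{span}\{Y_{lm}:1\le l\le L\}$, so that $n=L(L+2)$.
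- **(P)** $V=\operatorname{span}\{\delta_x:x\in\mathcal X\}$, where $\mathcal X$ is any set of $n$ distinct points. Its smallest pairwise distance is denoted by $q_n$.

The working spectrum $G\lambda_l^{-\alpha}$ gives $y$ the covariance $G\Sigma_\alpha$, where $\Sigma_\alpha=(\langle v_i,v_j\rangle_\alpha)_{ij}$. Maximizing the likelihood over $G$ leads to the following estimator.

**Definition 1.** The estimator $\widehat\alpha_n$ is any measurable minimizer over $A$ of
$$Q_n(\alpha)=y'W_\alpha y,\qquad W_\alpha=(\det\Sigma_\alpha)^{1/n}\,\Sigma_\alpha^{-1}.$$

Under (H), this is exactly the spherical Whittle estimator of [7]. The working Fisher information for $\alpha$, with $G$ unknown, is
$$I_n(\alpha)=\tfrac12\Big\{\operatorname{tr}\big((\Sigma_\alpha^{-1}\dot\Sigma_\alpha)^2\big)-\tfrac1n\big(\operatorname{tr}\Sigma_\alpha^{-1}\dot\Sigma_\alpha\big)^2\Big\},\qquad I_n=I_n(\alpha_0).$$

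For a multiplier $h=(h_l)$, let $[h]_\alpha$ be the matrix of the form $\langle v,hv'\rangle_\alpha$ in a $\langle\cdot,\cdot\rangle_\alpha$-orthonormal basis of $V$, and put $[h]=[h]_{\alpha_0}$. This matrix is a compression of $h$, so its singular values are bounded by those of $h$ on $L^2$. Also, $|h|\le h'$ implies $\|[h]\|\le2\|[h']\|$, in both the operator and Hilbert–Schmidt norms.

The estimator is unchanged by rescaling $T$ or changing the basis of $V$. We therefore take $G_0=1$ and $\Sigma_{\alpha_0}=I$ in the proofs, and identify $V$ with $\mathbb R^n$. Then
$$y\sim\mathcal N(0,S),\qquad S=I+[g],\qquad c_1I\le S\le c_2I.$$
Finally, set $\bar b=n^{-1}\operatorname{tr}[\log\Lambda]$ and $B=[\log\Lambda]-\bar bI$. Then $Q_n'(\alpha_0)=y'By$ and $\operatorname{tr}B^2=2I_n$.

## 4. Asymptotic results: rates and asymptotic Gaussianity

List the numbers $g_l^2$, each repeated $2l+1$ times. Let $\mathcal E_n$ be one plus the supremum of the sums of $n$ entries of this list.

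**Theorem 1.** *Consider (H), or (P) with an arbitrary design. For all $n\ge2$ and $\delta>0$:*

*(a) under Condition 1,*
$$\mathbb P(|\widehat\alpha_n-\alpha_0|\ge\delta)\le\exp(C\mathcal E_n-cn\delta^2);$$

*(b) under Condition 2,*
$$\mathbb P(|\widehat\alpha_n-\alpha_0|\ge\delta)\le C\exp(-cn\delta^2).$$

Part (b) does not follow from (a), since $\mathcal E_n$ may be of order $\log n$ under Condition 2. If $g_l\to0$, then $\mathcal E_n=o(n)$, so $\widehat\alpha_n\to\alpha_0$ almost surely along any sequence of designs. If $|g_l|\le K\lambda_l^{-\beta}$ for some $\beta>0$, then
$$\mathbb E(\widehat\alpha_n-\alpha_0)^2\le C_{\beta,K}\,n^{-\min(\beta,1)}.\tag{4.1}$$

For the limit law we need one assumption on the sites.

**Condition 5.** The scheme is (H), or it is (P) and $\log(\pi/q_n)=o(\sqrt n)$.

This holds for every design with polynomially small separation. In particular, it holds almost surely for independent sites drawn from any bounded density.

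**Theorem 2.** *Let $\alpha_0$ be interior to $A$, and assume Conditions 2 and 5. Then $I_n\ge cn$ for large $n$, $I_n(\widehat\alpha_n)/I_n\to_p1$, and*
$$\sqrt{I_n}\,(\widehat\alpha_n-\alpha_0)-\mu_n\to_d\mathcal N(0,1),\qquad\mu_n=-\frac{\operatorname{tr}(B[g])}{2\sqrt{I_n}}.$$
*Moreover $|\mu_n|\le C$, and $\mu_n\to0$ under Condition 4.*

**Proof.** We use Lemmas 7, 8 and 11 of the Appendix, with their notation. Put
$$\ell=1+\rho_n=o(\sqrt n),\qquad J=2I_n,\qquad\bar\Xi=\log\Lambda-\bar b.$$
Apply Lemma 8 with $\alpha=\alpha'=\alpha_0$ and $b=\bar b-\rho$. Since $|\bar\Xi|\le\Xi+2\Xi_-+|\bar b-\rho|$, it gives
$$J\ge cn,\qquad\|[\,|\bar\Xi|\,]\|_{HS}\le C\sqrt J.$$
Let $Y=(\log\Lambda-\rho_n)_+$. Lemma 7(ii), with $i=n$, gives $\|[e^{\varepsilon Y}]\|_{op}\le C$. Hence $0\le\bar b\le C\ell$ and $\|[\,|\bar\Xi|\,]\|_{op}\le C\ell$. In particular, $\|B\|_{op}=o(\sqrt J)$.

*Analytic continuation.* Let $z\in\mathbb C$ satisfy $|z|\le\eta/\ell$, where $\eta$ is a small constant. Considering separately $Y\le\ell$ and $Y>\ell$, we find
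$$|e^{-z\bar\Xi}-1|\le C|z|\big(|\bar\Xi|+e^{\varepsilon Y}\big).$$
Thus $U(z)=[e^{-z\bar\Xi}]$ satisfies $\|U-I\|_{op}\le C|z|\ell\le1/2$ and $\|U-I\|_{HS}\le C|z|\sqrt J$.

Let $X(z)$ be the traceless part of $-\log U(z)$, and put $W(z)=e^{X(z)}$. This analytic function extends $W(t)=W_{\alpha_0+t}$. Its derivatives satisfy $W'(0)=B$ and $\operatorname{tr}W''(0)=J$. Because $\operatorname{tr}X=0$,
$$\|W-I\|_{op}\le C|z|\ell,\qquad\|W-I\|_{HS}\le C|z|\sqrt J,\qquad|\operatorname{tr}(W-I)|\le C|z|^2J.\tag{4.2}$$

With $N_z$ as in (A.5), we have $W(z)=\zeta N_z^{-1}$ for a scalar $\zeta$, so $W-\zeta I=-W(N_z-I)$. Apply Lemma 11 with $H=W(z)-I$, $b=\zeta-1$ and $k=C|z|$, taking for $\Gamma$ the real and imaginary parts of $H$. This gives
$$|\operatorname{tr}((W(z)-I)[g])|\le CK|z|\sqrt J,\tag{4.3}$$
with $C$ depending only on $A$. Letting $z\to0$ proves $|\mu_n|\le CK$.

*The second derivative.* Write $Q(t)=Q_n(\alpha_0+t)$. Cauchy's estimates applied to (4.2) and (4.3) give, for real $|t|\le\eta/(2\ell)$,
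$$\mathbb E|Q''(0)-J|\le C\ell\sqrt J,\qquad\mathbb E|Q'''(t)|\le C(\ell J+\ell^2\sqrt J)\le C\ell J.$$
With $t_n=(\ell\sqrt n)^{-1/2}$ we have $t_n\ell\to0$, and hence
$$\sup_{|t|\le t_n}|Q''(t)/J-1|\to_p0.\tag{4.4}$$
Since $\sqrt n\,t_n\to\infty$, Theorem 1(b) gives $\mathbb P(|\widehat\alpha_n-\alpha_0|>t_n)\to0$. The mean value theorem now yields
$$\sqrt{I_n}\,(\widehat\alpha_n-\alpha_0)=-\frac{y'By}{\sqrt{2J}}\,(1+o_p(1)).\tag{4.5}$$

*The score.* Split $g$ at a fixed large degree. The low part has bounded rank, and the high part has small operator norm. Therefore $\|B[g]\|_{HS}=o(\sqrt J)$, and
$$\operatorname{Var}(y'By)=2\operatorname{tr}(BSBS)\sim2J.$$
The form $y'By$ is a weighted sum of independent $\chi_1^2$ variables, with largest weight $O(\|B\|_{op})=o(\sqrt J)$. Lindeberg's theorem and (4.5) give the limit law.

Under Condition 4, use the same splitting in $\mu_n$. The low part contributes $O(\|B\|_{op}/\sqrt J)=o(1)$. For the high part, (4.3) holds with an arbitrarily small $K$. Thus $\mu_n\to0$.

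Finally, $2I_n(\alpha_0+t)=\|W(t)^{-1/2}W'(t)W(t)^{-1/2}\|_{HS}^2$. By (4.2) and Cauchy's estimates, this equals $J(1+O(|t|\ell))$. Hence $I_n(\widehat\alpha_n)/I_n\to_p1$. ∎

The variance in Theorem 2 cannot be reduced, even when $g=0$ is known. Let $\mathbb P_{n,h}$ be the law of $y$ under the working spectrum with index $\alpha_h=\alpha_0+h/\sqrt{I_n}$ and amplitude $G_0(\det\Sigma_{\alpha_0}/\det\Sigma_{\alpha_h})^{1/n}$.

**Proposition 3.** *Let $\alpha_0$ be interior to $A$, and assume Condition 5. Every sequence of estimators $\alpha_n^*$ satisfies*
$$\lim_{H\to\infty}\liminf_{n\to\infty}\sup_{|h|\le H}I_n\,\mathbb E_{n,h}(\alpha_n^*-\alpha_h)^2\ge1.$$

**Proof.** Under $\mathbb P_{n,h}$ the covariance is $W_{\alpha_h}^{-1}$, which has determinant one. By (4.4),
$$\log\frac{d\mathbb P_{n,h}}{d\mathbb P_{n,0}}=-\tfrac12\{Q_n(\alpha_h)-Q_n(\alpha_0)\}=h\Delta_n-\frac{h^2}2+o_p(1),$$
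where $\Delta_n=-y'By/\sqrt{2J}\to_d\mathcal N(0,1)$. The family is locally asymptotically normal, and the Hájek–Le Cam minimax theorem applies [18, Chapter 3.11]. ∎

**Remark 1.** If $q_n\ge c/\sqrt n$, the $i$th smallest eigenvalue of $[\log\Lambda]$ lies between $\frac12\log i-C$ and $\frac12\log n+C$. Hence $I_n\asymp n$, and the rate in Theorem 1(b) is optimal for these designs.

## 5. Full-sky estimates and bias correction

In this section the scheme is (H). Define
$$\widehat G=\frac1n\sum_{l=1}^L(2l+1)\widehat C_l\,l^{\widehat\alpha_n},\qquad\widehat\kappa=\frac1{H_L}\sum_{1\le l\le\sqrt L}\Big(\frac{\widehat C_l\,l^{\widehat\alpha_n}}{\widehat G}-1\Big),\qquad H_L=\sum_{1\le l\le\sqrt L}\frac1l.$$

**Theorem 4.** *Let $\alpha_0$ be interior to $A$.*

*(a) Under Condition 2, $\mathbb E(\widehat\alpha_n-\alpha_0)^2\le CL^{-2}$.*

*(b) Under Condition 3, $L(\widehat\alpha_n-\alpha_0)\to_d\mathcal N(4\kappa,8)$, with convergence of all moments.*

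*(c) Under Condition 3, $\widehat\kappa\to_p\kappa$ and*
$$L\big(\widehat\alpha_n-4\widehat\kappa/L-\alpha_0\big)\to_d\mathcal N(0,8).$$

**Proof.** Part (a) is a case of (4.1).

For (b), $B$ is diagonal with entries $\log l-\bar b$. Riemann sums give $\bar b=\log L-\frac12+o(1)$, $I_n\sim L^2/8$, and
$$\frac{\operatorname{tr}(B[g])}L\to2\kappa\int_0^1\big(\log u+\tfrac12\big)\,du=-\kappa.$$
Thus $\mu_n\to\sqrt2\kappa$, and Theorem 2 applies. The moments converge by Theorem 1(b).

For (c), part (a) gives $l^{\widehat\alpha_n-\alpha_0}=1+O_p(\log L/L)$ uniformly in $l\le L$. Consequently $\widehat G/G_0=1+O_p(\log L/L)$ as well. Hence $\widehat\kappa$ differs by $o_p(1)$ from
$$H_L^{-1}\sum_{1\le l\le\sqrt L}(\widehat C_l\,l^{\alpha_0}/G_0-1).$$
The mean of this variable tends to $\kappa$, and its variance is $O(1/H_L)$. Combine this with (b). ∎

Part (c) removes the loss incurred by the narrow-band estimator of [7]. Logarithmically slow estimation of a borderline coefficient such as $\kappa$ also occurs in [4].

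**Remark 2.** Theorem 2(b) of [7] states that $L(\widehat\alpha_n-\alpha_0)/(4\log L)\to_p-\kappa$. By Theorem 4(b), this limit is in fact zero. The logarithm arises there because the centring $\bar b$ is omitted from the expected score. (The last display of that proof has a shift of the size found here, with the opposite sign.) The full-band simulations in [7, Table 4] agree with the bias $4\kappa/L$: for $\kappa=1$ they give $0.004$ at $L=1000$ and $0.002$ at $L=2000$.

**Remark 3.** Contrary to [7, Theorem 1], Condition 1 alone does not imply consistency. Take $g_l=\frac12\sin\log\lambda_l$, with $\alpha_0$ interior to $A$. Along a subsequence with $\log L\to\vartheta$ modulo $2\pi$,
$$n^{-1}Q_n'(\alpha_0)\to_p\int_0^1u\big(\log u+\tfrac12\big)\sin(\vartheta+\log u)\,du=\operatorname{Im}\frac{ie^{i\vartheta}}{2(2+i)^2}.$$
This is nonzero for suitable $\vartheta$. Since $n^{-1}Q_n''$ is $O_p(1)$ uniformly near $\alpha_0$, the estimator cannot converge to $\alpha_0$.

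Let $\mathcal C(\beta,K)$ be the class of spectra with $\alpha_0\in A$, $G_0>0$ and $|g_l|\le\min(K\lambda_l^{-\beta},1/2)$.

**Proposition 5.** *For all $\beta,K>0$,*
$$\inf_{\alpha_n^*}\sup_{\mathcal C(\beta,K)}\mathbb E(\alpha_n^*-\alpha_0)^2\asymp L^{-2\min(\beta,1)},$$
*and $\widehat\alpha_n$ attains this rate without knowledge of $\beta$ or $K$.*

**Proof.** The upper bound is (4.1), and Proposition 3 gives a lower bound of order $L^{-2}$.

For $\beta<1$ we use a two-point argument, as in tail index estimation [8]. Fix $\alpha$ interior to $A$ and put $\delta=\beta KL^{-\beta}$. The spectra
$$\lambda_l^{-\alpha}\qquad\text{and}\qquad L^\delta\lambda_l^{-\alpha-\delta}\min\{(\lambda_l/L)^\delta,1\}$$
agree for $l\le L$, and their indices differ by $\delta$. The second has $|g_l|\le\delta\log_+(L/\lambda_l)\le K\lambda_l^{-\beta}$, so both belong to the class for large $L$. Every estimator therefore has mean square error at least $\delta^2/4$ at one of them. ∎

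## 6. Manifolds and Euclidean domains

Let the sites lie in a closed $d$-dimensional Riemannian manifold, or in a fixed bounded subset of $\mathbb R^d$. Take $\Lambda=(1-\Delta)^{1/2}$ and $a_1>d$. Suppose that $T$ is centred Gaussian with covariance operator $G_0\Lambda^{-\alpha_0}(1+g(\Lambda))$, where $c_1\le1+g\le c_2$ and $|g(\lambda)|\le K\lambda^{-\beta}$. Constants may now also depend on the space and on $K,\beta$.

**Proposition 6.** *For every design,*
$$\mathbb E(\widehat\alpha_n-\alpha_0)^2\le\frac Cn\sum_{i\le n}i^{-2\beta/d}.$$
*If $\beta>d/2$, $\alpha_0$ is interior to $A$, and $\log(1/q_n)=o(\sqrt n)$, then $\sqrt{I_n}(\widehat\alpha_n-\alpha_0)\to_d\mathcal N(0,1)$ and Proposition 3 holds.*

**Proof.** The proof of Lemma 7 for (P) uses only local coordinates and Sobolev estimates. It applies with $d$ replacing $2$ in the volume exponents, so that (i) has the constant $1/d$. Using polynomials of degree $k+j-1$ in (iii) gives $\langle\Lambda^{-j}\rangle_{v,\alpha}\le Ce^{-j\rho_i}$ for any fixed integer $j\ge1$. By Jensen's inequality and min–max, the $i$th largest eigenvalue of $[\Lambda^{-p}]$ is then at most $C_pi^{-p/d}$, for every $p>0$.

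It follows that $\|S-I\|_{HS}^2\le C\sum_{i\le n}i^{-2\beta/d}$. Lemmas 8 and 9 and the proof of Theorem 1(a) now apply unchanged.

If $\beta>d/2$, this norm is bounded. We then have the bound of Theorem 1(b), and (4.3) follows from Cauchy–Schwarz. Moreover, $[g1_{\Lambda\le R}]$ has bounded trace norm for fixed $R$, while $\|[g1_{\Lambda>R}]\|_{HS}\to0$ as $R\to\infty$, uniformly in the design. These facts replace the splitting of $g$ in the proof of Theorem 2, and give $\mu_n\to0$. ∎

The case $\beta=2$ covers Matérn fields fitted with an incorrect range. Their smoothness is therefore estimated consistently from any sequence of distinct sites in a bounded set, and at rate $n^{-1/2}$ when $d\le3$. This confirms the suggestion of [10] for Gaussian fields and joint likelihood estimation of amplitude and smoothness.

## 7. Conclusions

Under the second-order condition $g_l=O(1/l)$ of [7], the rate $n^{-1/2}$ holds with no logarithmic loss and no assumption on the sites. The central limit theorem still requires Condition 5, and we have not determined the limit laws when it fails. For point data, we have not identified the limit of $I_n/n$, which is known on grids [16], or the minimax rate when $\beta<1$. Observational noise and non-Gaussian fields are not treated.

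## Appendix

### Scales of a design

For $0\ne v\in V$, write $\langle h\rangle_{v,\alpha}=\langle v,hv\rangle_\alpha/\|v\|_\alpha^2$. This is the mean of $h_l$ under probability weights proportional to $\lambda_l^{-\alpha}\sum_mv_{lm}^2$. It is nonincreasing in $\alpha$ when $h$ is nondecreasing, and
$$\partial_\alpha\log\|v\|_\alpha^2=-\langle\log\Lambda\rangle_{v,\alpha}.$$
Fix $\varepsilon=\min\{1,(a_1-2)/2\}$.

**Lemma 7.** *There are numbers $0=\rho_1\le\dots\le\rho_n$, with $\rho_n=\frac12\log n$ under (H) and $\rho_n=\log(\pi/q_n)$ under (P), and an integer $C_0=C_0(A)$, such that:*

*(i) $\rho_j-\rho_i\ge\frac12\log(j/i)-C$ for $i\le j$;*

*(ii) on a subspace $V_i^-$ of dimension $i$, $\langle\Lambda^\varepsilon\rangle_{v,\alpha}\le Ce^{\varepsilon\rho_i}$ for all $\alpha\in A$;*

*(iii) on a subspace $V_i^+$ of codimension at most $C_0i$, $\langle\Lambda^{-1}\rangle_{v,\alpha}\le Ce^{-\rho_i}$ for all $\alpha\in A$.*

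**Proof.** Under (H), order the harmonics by degree and put $\rho_i=\frac12\log i$. Let $V_i^-$ be spanned by the first $i$ harmonics, and $V_i^+$ by the others.

Under (P), choose $x_1$ arbitrarily. Then choose $x_i$ farthest from $\{x_1,\dots,x_{i-1}\}$, and call that distance $r_i$. Put $r_1=\pi$ and $\rho_i=\log(\pi/r_i)$. The first $i$ points are $r_i$-separated, and the closed caps of radius $r_i$ around them cover $\mathcal X$. Comparing areas gives $j\le Ci(r_i/r_j)^2$, which is (i).

For (ii), let $V_i^-=\operatorname{span}\{\delta_{x_j}:j\le i\}$, $r=r_i$ and $v=\sum_{j\le i}u_j\delta_{x_j}$. By monotonicity it suffices to take $\alpha=a_1$. Let $f$ be a sum of disjoint smooth bumps of radius $r/3$, with $f(x_j)=u_j$. Interpolation between integer orders gives $\|f\|_{H^{a_1/2}}^2\le Cr^{2-a_1}|u|^2$. Since $v(f)=|u|^2$,
$$\|v\|_{a_1}^2\ge cr^{a_1-2}|u|^2.$$

Next, the Sobolev inequality on disjoint caps of radius $1/(3R)$ gives
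$$\sum_{z\in Z}f(z)^2\le CR^2\|f\|_{L^2}^2\tag{A.1}$$
whenever $R\ge1$, $Z$ is $1/R$-separated, and $f$ has degree at most $R$. By duality, $\|1_{\Lambda\le R}v\|_{L^2}^2\le CR^2|u|^2$ for $R\ge1/r$. Summing over dyadic bands above $1/r$, and using $a_1-\varepsilon>2$, we obtain
$$\|v\|_{a_1-\varepsilon}^2\le r^{-\varepsilon}\|v\|_{a_1}^2+Cr^{a_1-\varepsilon-2}|u|^2\le Cr^{-\varepsilon}\|v\|_{a_1}^2.$$
This proves (ii).

For (iii), take $V_i^+=V$ if $r\ge1/4$. Otherwise, fix an integer $k\ge a_2/2$. The caps $B_j=B(x_j,2r)$, $j\le i$, have bounded overlap. Choose smooth $\chi_j$ supported in $B_j$, with $|\nabla^a\chi_j|\le C_ar^{-a}$ and $\sum_j\chi_j=1$ on $\mathcal X$. Let $V_i^+$ consist of those $v\in V$ for which $v(\chi_jp)=0$ for every $j\le i$ and every polynomial $p$ of degree at most $k$ in normal coordinates at $x_j$. Its codimension is at most $C_0i$.

For smooth $f$, the Bramble–Hilbert lemma [3] provides such polynomials $p_j$ with
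$$\|\nabla^a(f-p_j)\|_{L^2(B_j)}\le Cr^{k+1-a}\|f\|_{H^{k+1}(B_j)},\qquad a\le k.$$
For $v\in V_i^+$, therefore,
$$|v(f)|=\Big|v\Big(\sum_j\chi_j(f-p_j)\Big)\Big|\le Cr\|v\|_{2k}\|f\|_{H^{k+1}}.$$
Thus $\langle\Lambda^{-2}\rangle_{v,2k}\le Cr^2$. Jensen's inequality and monotonicity give (iii). ∎

From now on, $n$ exceeds a constant depending on $A$. Put
$$m=\lfloor n/(2C_0)\rfloor,\qquad\rho=\rho_m,\qquad\Xi=\log\Lambda-\rho,\qquad\sigma^2=n+\sum_{i\le m}(\rho-\rho_i)^2.$$
Let $\widetilde\Sigma_\alpha=e^{\rho\alpha}\Sigma_\alpha$; this is the Gram matrix with weight $e^{-\alpha\Xi}$. For $\alpha<\alpha'$, define $\theta=\theta(\alpha,\alpha')=(\theta_1\le\dots\le\theta_n)$ by requiring that $e^{(\alpha'-\alpha)\theta_i}$ be the eigenvalues of $\widetilde\Sigma_{\alpha'}^{-1}\widetilde\Sigma_\alpha$. Extend the definition symmetrically, and let $\theta(\alpha,\alpha)$ list the eigenvalues of $[\Xi]_\alpha$. We write $x_-=\max(-x,0)$.

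**Lemma 8.** *For all $\alpha,\alpha'\in A$ and $b\in\mathbb R$, at least $cn$ indices satisfy $|\theta_i-b|\ge c(1+|b|)$. Moreover,*
$$|\theta-b\mathbf 1|\ge c\big(|\theta|+\sigma+\sqrt n\,|b|\big),\qquad|\theta_-|+\|[\Xi_-]_\alpha\|_{HS}\le C\sigma.$$

**Proof.** The $\theta_i$ are the min–max values of the average of $\langle\Xi\rangle_{v,a}$ over $a$ between $\alpha$ and $\alpha'$. Lemma 7 and Jensen's inequality give
$$\theta_i\le\rho_i-\rho+C_1,\qquad\theta_j\ge\rho_i-\rho-C_1\quad(j>C_0i).\tag{A.2}$$
Thus $\theta_j\ge-C_1$ for $j>n/2$. By Lemma 7(i), $\theta_i\le-C_1-1$ for $i\le cn$. One of these two groups is at distance at least $c(1+|b|)$ from $b$, which proves the first claim.

It follows that $|\theta-b\mathbf 1|\ge c\sqrt n(1+|b|)$, and hence $|\theta|\le C|\theta-b\mathbf 1|$. The first inequality in (A.2) gives $\sigma\le C(\sqrt n+|\theta|)$. This proves the second claim.

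Finally, $\Xi_-\le(\rho-\rho_i)_++e^{\rho_i}\Lambda^{-1}$. By Lemma 7(iii), the $j$th largest eigenvalue of $[\Xi_-]_\alpha$ is at most $(\rho-\rho_i)_++C$ when $j>C_0i$. It is always at most $\rho=\rho-\rho_1$. The same bounds hold for $(\theta_j)_-$, by (A.2) and $\Xi\ge-\rho$. Summing squares completes the proof. ∎

### An entropy bound

On positive definite matrices we use the geodesic distance
$$d_R(\Sigma,\Sigma')=\|\log(\Sigma^{-1/2}\Sigma'\Sigma^{-1/2})\|_{HS}.$$
It is invariant under congruence and inversion, and $d_R(\Sigma,\Sigma')\ge\|\log\Sigma-\log\Sigma'\|_{HS}$ [2, Chapter 6]. Set
$$D(\alpha,\alpha')=|\alpha-\alpha'|\big(|\theta(\alpha,\alpha')|+\sigma\big)=d_R(\widetilde\Sigma_\alpha,\widetilde\Sigma_{\alpha'})+\sigma|\alpha-\alpha'|.$$

**Lemma 9.** *Let $[\alpha',\alpha'']\subset A$ and $D=D(\alpha',\alpha'')$. The arc $\{\widetilde\Sigma_\alpha:\alpha'\le\alpha\le\alpha''\}$ has diameter at most $CD$. For every $\eta>0$, it can be covered by $1+CD^2/\eta^2$ balls of radius $\eta$.*

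**Proof.** Let $w=\alpha''-\alpha'$, and let $\Sigma_*$ be the Gram matrix with weight $e^{-\alpha''\Xi-w\Xi_-}$. Then $\Sigma_*\le\widetilde\Sigma_\alpha$ throughout the arc. Put $f(\alpha)=d_R(\Sigma_*,\widetilde\Sigma_\alpha)$. Jensen's inequality, min–max and Lemma 8 give
$$f(\alpha'')\le w\|[\Xi_-]_{\alpha''}\|_{HS}\le CD.$$
The triangle inequality then gives $f(\alpha')\le CD$.

For $\alpha<a$ in the interval, define
$$U=-\log(\widetilde\Sigma_a^{-1/2}\Sigma_*\widetilde\Sigma_a^{-1/2})\ge0,\qquad H=\log(\widetilde\Sigma_a^{-1/2}\widetilde\Sigma_\alpha\widetilde\Sigma_a^{-1/2}).$$
We have $f(\alpha)\ge\|U+H\|_{HS}$ and $f(a)=\|U\|_{HS}$. Lemma 8 gives $\|H_-\|_{HS}\le C\sigma(a-\alpha)$. Since $\operatorname{tr}(UH_+)\ge0$, it follows that $f(\alpha)\ge f(a)-C\sigma(a-\alpha)$. Taking $\alpha=\alpha'$ shows that $f\le CD$ throughout the interval.

Expanding $\|U+H\|_{HS}^2$ now gives
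$$d_R(\widetilde\Sigma_\alpha,\widetilde\Sigma_a)^2\le f(\alpha)^2-f(a)^2+CD\sigma(a-\alpha).$$
The right side is the decrement of the continuous function $\alpha\mapsto f(\alpha)^2-CD\sigma\alpha$. This function is therefore nonincreasing, and its total decrement is at most $CD^2$. Divide the interval into pieces on which the decrement is at most $\eta^2$. ∎

### Control of the bias

Let $n'$ be the largest $i$ with $\rho_i\le\log(\pi\sqrt n)$, and put $V'=V_{n'}^-$. Then
$$\langle(\Lambda/\sqrt n)^\varepsilon\rangle_{v,\alpha_0}\le C,\qquad v\in V'.\tag{A.3}$$
Let $\Pi$ be the orthogonal projection onto the complement of $V'$ in $V$. The next lemma is a form of the screening effect familiar from kriging [17]: the observations beyond $V'$ carry little low-frequency energy in total.

**Lemma 10.** *For every design, $\operatorname{tr}(\Pi[\Lambda^{-2}])\le C$.*

**Proof.** Under (H), $\Pi=0$. Under (P), put
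$$s=\alpha_0/2>1,\qquad r=n^{-1/2},\qquad\mathcal X'=\{x_1,\dots,x_{n'}\},\qquad\delta(y)=\operatorname{dist}(y,\mathcal X').$$
Then $\delta\le r$ on $\mathcal X$. Embed $V$ isometrically in $L^2$ by $\Lambda^{-s}$. In this embedding $\Pi=P-P'$, where $P$ and $P'$ project onto the images of $V$ and $V'$.

*Reduction to needlets.* The degree $l=0$ contributes at most $1$ to the trace. The degrees $l>1/r$ contribute at most $nr^2=1$. Choose a smooth $b$ supported in $[1/2,2]$, with $\sum_Rb^2(l/R)=1$ for $l\ge1$, where $R$ runs over $1,2,4,\dots$. Define
$$\phi_{R,x}=R^{-1}\sum_{l,m}b(l/R)Y_{lm}(x)Y_{lm},\qquad e(R,x)=\|\Pi\phi_{R,x}\|_{L^2}\le C.$$
It suffices to bound $\sum_{R\le2/r}\int e(R,x)^2\,dx$.

We use needlet localization [12]. If $b$ is replaced by any member of a bounded family in $C^\infty$ supported in $[1/2,2]$, the resulting function $u$ satisfies
$$|\nabla^ku(y)|\le C_{k,p}R^{1+k}(1+R\operatorname{dist}(x,y))^{-p}\qquad\text{for all }k,p.$$
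The derivative bounds follow from the case $k=0$, applied to powers of the Laplacian, by interior elliptic estimates.

Fix $p$ with $p(1-2/a_1)>1$, and an integer $\nu\ge a_2/4$. For $1\le\tau\le R$, let $\mathcal B=B(x,\tau/R)$. Take a smooth cutoff $\chi$ at this scale, supported in $\mathcal B$ and equal to one on the cap of half the radius. For each such $u$, localization and interpolation give
$$\|(1-\chi)u\|_{H^a}\le CR^a\tau^{-p},\qquad0\le a\le2\nu.$$

*Caps that miss the design.* Write $\phi=\phi_{R,x}$. If $\mathcal B\cap\mathcal X=\emptyset$, then $\Lambda^{-s}\phi$ and $(1-\chi)\Lambda^{-s}\phi$ agree on $\mathcal X$. Consequently,
$$e(R,x)\le\|P\phi\|_{L^2}\le\|(1-\chi)\Lambda^{-s}\phi\|_{H^s}\le C\tau^{-p}.$$

*Caps that are well filled.* Put $h=\sup_{\mathcal B}\delta$. We claim that, for every such cap,
$$e(R,x)\le C\{(Rh)^s+\tau^{-p}\}.\tag{A.4}$$
We may assume that $h\le c\tau/R$ with $c$ small, since otherwise the claim is trivial. By duality,
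$$e(R,x)\le\|(I-P')\phi\|_{L^2}=\sup\big\{\langle\Lambda^s\phi,f\rangle:f|_{\mathcal X'}=0,\ \|f\|_{H^s}\le1\big\}.$$

Each such $f$ satisfies $\|f\|_{L^2(\mathcal B)}\le Ch^s$. To see this, choose an $h$-separated set $Z\subset\mathcal X'\cap\mathcal B$ with fill distance at most $Ch$ in $\mathcal B$. The sampling inequality of [1], rescaled from the unit disc, states that for an integer $k\ge2$,
$$\|u\|_{L^2(\mathcal B)}\le C\big(h^k\|u\|_{H^k}+h\|u\|_{\ell^2(Z)}\big).$$
Take $k\ge a_2/2$, and split $f=f_1+f_2$ into degrees at most $1/h$ and above $1/h$. Then $\|f_1\|_{H^k}\le h^{s-k}$ and $\|f_2\|_{L^2}\le h^s$. Since $f$ vanishes on $Z$, summing (A.1) over dyadic bands gives $\|f_1\|_{\ell^2(Z)}=\|f_2\|_{\ell^2(Z)}\le Ch^{s-1}$. The sampling inequality applied to $f_1$ proves the bound.

Now write $\Lambda^s\phi=R^{s-2\nu}(1-\Delta)^\nu u$, where $u$ is localized as above, and split $u=\chi u+(1-\chi)u$. The first resulting term is supported in $\mathcal B$ and has $L^2$ norm at most $CR^s$. The second has $H^{-s}$ norm at most $C\tau^{-p}$. Pairing with $f$ proves (A.4).

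*Summation over scales.* Let $C_2$ exceed the constants in the three bounds on $e(R,x)$. For $\tau=2^j$, $j\ge0$, define
$$O_{R,j}=\{x:e(R,x)>2C_2\tau^{-p}\},\qquad\omega=\tau^{-p/s},\qquad E_{R,j}=\{y:\omega/2\le R\delta(y)\le5\tau\}.$$
Suppose that $\tau\le R\le2/r$ and $x\in O_{R,j}$. Then $\mathcal B$ meets $\mathcal X$, so $\delta\le4\tau/R$ on $\mathcal B$. By (A.4), it also contains a point $y$ with $\delta(y)>\omega/R$. Since $\delta$ is 1-Lipschitz,
$$B(y,\omega/(2R))\subset E_{R,j}\cap B(x,2\tau/R).$$
Integrating over $x\in O_{R,j}$ gives $|O_{R,j}|\le C(\tau/\omega)^2|E_{R,j}|$, where $|\cdot|$ denotes area.

Each point belongs to $E_{R,j}$ for at most $C(j+1)$ dyadic values of $R$. Only $j$ dyadic values satisfy $R<\tau$. Since $O_{R,0}$ is empty, we conclude that
$$\sum_{R\le2/r}\int e(R,x)^2dx\le C\sum_j2^{-2pj}\sum_{R\le2/r}|O_{R,j}|\le C\sum_j(j+1)2^{2j(1+p/s-p)}\le C.\qquad∎$$

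Put $M=[\Lambda^{-1}]$. For complex $|z|\le\varepsilon/4$ and $x>0$, we have $|x^{-z}-1|^2\le C|z|^2(x^\varepsilon+x^{-1})$. By (A.3), the matrix $N_z=[(\Lambda/\sqrt n)^{-z}]$ therefore satisfies
$$|(N_z-I)w|^2\le C|z|^2(1+\sqrt n\,w'Mw),\qquad w\in V',\ |w|=1.\tag{A.5}$$

**Lemma 11.** *Let $|g_l|\le K/\lambda_l$. Suppose that a complex matrix $H$, a scalar $b$ and a number $k\ge0$ satisfy*
$$|(H-bI)w|^2\le k^2(1+\sqrt n\,w'Mw)\qquad\text{for all unit }w\in V'.$$
*If $\Gamma$ is real symmetric and $|\Gamma w|\le|Hw|$ for all $w\in\mathbb R^n$, then*
$$|\operatorname{tr}(\Gamma[g])|\le CK\big(\|H\|_{HS}+k\sqrt n\big),$$
*where $C$ depends only on $A$.*

**Proof.** Computing the trace in an eigenbasis of $\Gamma$ gives $|\operatorname{tr}(\Gamma[g])|\le K\operatorname{tr}(|\Gamma|M)$. With $P'=I-\Pi$, we have $M\le2\Pi M\Pi+2P'MP'$. By Lemma 10, $\|\Pi M\Pi\|_{HS}^2\le\operatorname{tr}(\Pi[\Lambda^{-2}])\le C$. The first term therefore contributes at most $C\|H\|_{HS}$.

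Let $(m_i,w_i)$, $i\le n'$, be the eigenpairs of $P'MP'$ on $V'$, in decreasing order. As this matrix is a compression of $\Lambda^{-1}$, we have $m_i\le Ci^{-1/2}$. Hence
$$\operatorname{tr}(|\Gamma|P'MP')\le\sum_im_i|Hw_i|\le\sum_im_i\big\{|b|+k(1+\sqrt n\,m_i)^{1/2}\big\}\le C\big(|b|\sqrt{n'}+k\sqrt n\big).$$
Finally,
$$|b|\sqrt{n'}\le\|HP'\|_{HS}+\|(H-bI)P'\|_{HS}\le\|H\|_{HS}+Ck\sqrt n.\qquad∎$$

### The deviation inequality

**Proof of Theorem 1.** Bounded values of $n$ are covered by enlarging $C$, since $A$ is bounded.

*Step 1: an auxiliary likelihood ratio.* Put $\gamma=1/(2c_2)$ and
$$\Omega_\alpha=S^{-1}+\gamma(W_\alpha-I)>0,\qquad\Phi(\alpha)=\log\det(S\Omega_\alpha).$$
The density of $\mathcal N(0,\Omega_\alpha^{-1})$ with respect to the true law $\mathcal N(0,S)$ is
$$\mathcal L_\alpha=\exp\big\{\tfrac12\Phi(\alpha)-\tfrac\gamma2\big(Q_n(\alpha)-Q_n(\alpha_0)\big)\big\}.$$
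By the definition of the estimator,
$$\mathcal L_{\widehat\alpha_n}\ge e^{\Phi(\widehat\alpha_n)/2}.\tag{A.6}$$

*Step 2: a maximal inequality.* Join two precision matrices by a geodesic parametrized by $[0,1]$. At each point, the score is a centred quadratic form under the corresponding Gaussian law, with fourth moment at most $Cd_R^4$. Integrating the derivative of the fourth root of the density gives
$$\|\mathcal L_\alpha^{1/4}-\mathcal L_{\alpha'}^{1/4}\|_{L^4(\mathbb P)}\le Cd_R(\Omega_\alpha,\Omega_{\alpha'})\le Cd_R(W_\alpha,W_{\alpha'})\le Cd_R(\widetilde\Sigma_\alpha,\widetilde\Sigma_{\alpha'}).$$
The middle inequality holds because adding the positive matrix $S^{-1}-\gamma I$ moves every Rayleigh quotient towards one. The last holds because normalizing determinants centres the logarithms of the eigenvalues.

The chaining inequality [18, Corollary 2.2.5] bounds the $L^4$ norm of the oscillation by $C\int_0^{\mathrm{diam}}\mathcal N(\eta)^{1/4}d\eta$, where $\mathcal N(\eta)$ is the covering number. Write $D(\alpha)=D(\alpha_0,\alpha)$. Since $\mathcal L_{\alpha_0}=1$, Lemma 9 gives
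$$\mathbb E\sup_{a\text{ between }\alpha_0\text{ and }\alpha}\mathcal L_a\le C(1+D(\alpha))^4.\tag{A.7}$$

*Step 3: a lower bound for $\Phi$.* Fix $\alpha=\alpha_0+t$ and write $W=W_\alpha$. The logarithms of the eigenvalues of $W$ are $x_i=t(\theta_i-\bar\theta)$, where $\theta=\theta(\alpha_0,\alpha)$ and $\bar\theta$ is its mean. Put
$$\Omega^\circ=I+\gamma(W-I),\qquad\Phi_0=\log\det\Omega^\circ,\qquad F=I-(\Omega^\circ)^{-1}.$$
Since $\sum_ix_i=0$,
$$\Phi_0=\sum_i\{\log(1-\gamma+\gamma e^{x_i})-\gamma x_i\}\ge c\sum_i\min(x_i^2,|x_i|).$$
The last sum is at least $|x|-1$. Lemma 8, with $b=\bar\theta$, therefore gives
$$\Phi_0\ge cnt^2,\qquad\Phi_0\ge cD(\alpha)-C.\tag{A.8}$$
Also $F=\varphi(\log W)$, where $\varphi$ is bounded and Lipschitz and $\varphi(0)=0$. Hence $\|F\|_{HS}^2\le C\Phi_0$.

For $0\le u\le1$, let $S_u=I+u[g]$ and $\Omega^u=S_u^{-1}+\gamma(W-I)\ge\gamma I$. Differentiating $\log\det(S_u\Omega^u)$ gives
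$$\Phi-\Phi_0=\int_0^1\operatorname{tr}(\Gamma_u[g])\,du,\qquad\Gamma_u=S_u^{-1}-S_u^{-1}(\Omega^u)^{-1}S_u^{-1}.$$
The matrix $\Gamma_u$ is symmetric, and
$$\Gamma_u=S_u^{-1}(\Omega^u)^{-1}\Omega^\circ F,\qquad(\Omega^u)^{-1}\Omega^\circ=I+(\Omega^u)^{-1}(I-S_u^{-1}).$$
Thus $|\Gamma_uw|\le C|Fw|$ for all $w$. Under Condition 1, $\|[g]\|_{HS}^2\le\mathcal E_n$, so Cauchy–Schwarz gives
$$|\Phi-\Phi_0|\le C\sqrt{\mathcal E_n\Phi_0}.$$

Under Condition 2, write $W=e^\tau N_t^{-1}$ for a real scalar $\tau$. For all $x>0$,
$$|\varphi(\tau-\log x)-\varphi(\tau)|\le C\min(1,|x-1|),$$
uniformly in $\tau$. By the spectral theorem and (A.5), the matrix $H=F$ satisfies the hypothesis of Lemma 11 with $b=\varphi(\tau)$ and $k=C|t|$, provided $|t|\le\varepsilon/4$. For larger $|t|$, the same hypothesis follows from the boundedness of $\varphi$. Consequently,
$$|\Phi-\Phi_0|\le C(\|F\|_{HS}+\sqrt n\,|t|)\le C\sqrt{\Phi_0}.$$

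Let $\mathcal E_*=\mathcal E_n$ in case (a), and $\mathcal E_*=1$ in case (b). In both cases, (A.8) yields
$$\Phi(\alpha)\ge\tfrac12\Phi_0-C\mathcal E_*\ge c\{n(\alpha-\alpha_0)^2+D(\alpha)\}-C\mathcal E_*.\tag{A.9}$$

*Step 4: summation.* For $k\ge0$, let
$$A_k=\{\alpha\in A:|\alpha-\alpha_0|\ge\delta,\ 2^k\le1+D(\alpha)<2^{k+1}\}.$$
By continuity, $A_k$ lies in an interval containing $\alpha_0$ whose endpoints satisfy $D\le2^{k+1}$. Thus (A.7) gives $\mathbb E\sup_{A_k}\mathcal L_\alpha\le C16^k$. By (A.6), (A.9) and Markov's inequality,
$$\mathbb P(\widehat\alpha_n\in A_k)\le C16^k\exp\{C\mathcal E_*-cn\delta^2-c2^k\}.$$
Summing over $k$ proves both parts. ∎
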